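\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Ass}[Prop]{Assumption}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rmk}[Prop]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}

\title[The Boltzmann--Grad limit without collision trees]{The Boltzmann--Grad limit without collision trees: hard spheres and short-range potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Lanford and King, in the form stated by Gallagher, Saint-Raymond and Texier: in the Boltzmann--Grad scaling and for a short time, the marginals of a gas of hard spheres, or of particles with a repulsive short-range potential, converge to the solution of the Boltzmann hierarchy. The same argument covers both interactions.

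There are two new ingredients. The marginals are truncated by a smooth cutoff, so that their hierarchy follows from the chain rule. The error is measured in $L^1$ in the velocities and $L^\infty$ in the positions, so that it satisfies a closed linear inequality, obtained by looking at one collision. For hard spheres the rate of convergence is $\eps^{(d+1)/(d+2)}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\part{Introduction}

\section{The low density limit}

This paper deals with $N$ particles of unit mass in $\R^d$, $d\ge2$, which interact at distances at most $\eps$, in the Boltzmann--Grad limit
\[
N\to\infty,\qquad N\eps^{d-1}=1 .
\]
A configuration of $s$ particles is written $Z_s=(X_s,V_s)=(x_i,v_i)_{i\le s}$. We set $|V_s|^2=\sum_i|v_i|^2$ and $\|X_s\|=\max_i|x_i|$.

\subsection{The particle system}
Two types of interaction are considered.

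\smallskip
$\bullet$ Hard spheres of diameter $\eps$ move freely between elastic collisions. In that case we set $\Phi=+\infty$ on the closed unit ball and $\Phi=0$ elsewhere.

\smallskip
$\bullet$ In the case of a potential, the particles obey
\[
\dot x_i=v_i,\qquad \dot v_i=-\frac1\eps\sum_{j\ne i}\nabla\Phi\Big(\frac{x_i-x_j}\eps\Big),
\]
where $\Phi$ satisfies the standing assumption of \cite{GST}.

\begin{Ass}\label{ass}
The potential $\Phi$ is radial and vanishes for $|y|\ge1$. As a function of $r=|y|\in(0,1)$ it is $C^2$, with $\Phi'<0$. It tends to $+\infty$ as $r\to0$, and to $0$, with bounded derivatives, as $r\to1$.
\end{Ass}

In both cases the energy is
\[
H_s(Z_s)=\frac12|V_s|^2+U_s(X_s),\qquad U_s(X_s)=\sum_{i<j\le s}\Phi\Big(\frac{x_i-x_j}\eps\Big)\ge0 .
\]
On an invariant subset of full measure of $\{H_s<\infty\}$, the motion of $s$ particles exists for all times and is unique. It defines a flow $\Psi_s^t$ which preserves $H_s$ and the Lebesgue measure. For hard spheres this is Alexander's theorem \cite{Al}; for a potential it follows from the Cauchy--Lipschitz and Liouville theorems.\footnote{If $\Phi'(1^-)\neq0$ the force has a jump, and these theorems apply piecewise until a grazing contact occurs. Almost no trajectory has one. Indeed, for bounded positions and energy, the $h$-neighbourhood of the grazing configurations has volume $O(h^2)$, and a trajectory which reaches them before time $t$ is within $O(h)$ of them at one of the $O(t/h)$ earlier multiples of $h$.}
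No other result on the dynamics will be quoted.

\subsection{Marginals}
Let $f_N(0)$ be a probability density on $\{H_N<\infty\}$, symmetric in the particles. The solution of the Liouville equation is $f_N(t)=f_N(0)\circ\Psi_N^{-t}$, extended by zero where the flow is not defined. With $\hat Z=(x_j,v_j)_{s<j\le N}$, its marginals and truncated marginals are
\[
f_N^{(s)}(t,Z_s)=\int f_N(t,Z_s,\hat Z)\,d\hat Z,\qquad
\widetilde f_N^{(s)}(t,Z_s)=\int f_N(t,Z_s,\hat Z)\prod_{i\le s<j}\one_{|x_i-x_j|>\eps}\,d\hat Z .
\]
The two families coincide for hard spheres.

\subsection{The Boltzmann hierarchy}
Take $\eps=1$, and suppose that two particles leave each other with velocities $v,v_1$, the second one being at position $\nu\in\mathbf S^{d-1}$ relative to the first. We denote by $v^*,v_1^*$ their velocities before the interaction. Given $i\le s$, the vector $V^*_{s+1}$ is $V_{s+1}$ with $(v_i,v_{s+1})$ replaced by $(v_i^*,v_{s+1}^*)$. The limiting collision operator is
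\begin{equation}\label{C0}
\cC^0h(Z_s)=\sum_{i=1}^s\int\big(\nu\cdot(v_{s+1}-v_i)\big)_+\Big[h(X_s,x_i,V^*_{s+1})-h(X_s,x_i,V_{s+1})\Big]\,d\nu\,dv_{s+1}.
\end{equation}
With $S(t)h(X_s,V_s)=h(X_s-tV_s,V_s)$, the Boltzmann hierarchy is
\begin{equation}\label{BH}
f^{(s)}(t)=S(t)f_0^{(s)}+\int_0^tS(t-\tau)\,\cC^0f^{(s+1)}(\tau)\,d\tau,\qquad s\ge1 .
\end{equation}
The Boltzmann equation is \eqref{BH} for $s=1$, with $f^{(1)}=f$ and $f^{(2)}=f\otimes f$.

\section{Main result}

\subsection{Statement}
Fix $\beta_0>0$ and $\mu_0\in\R$. A configuration is \emph{off-diagonal} if its positions are distinct.

\begin{Def}\label{adm}
The densities $f_N(0)$ are \emph{admissible}, with limit $(f_0^{(s)})_{s\ge1}$, if each $f_0^{(s)}$ is continuous on $\R^{2ds}$ and
\begin{itemize}
\item[(i)] for some $A>0$, all large $N$ and all $s\le N$, one has $\widetilde f_N^{(s)}(0)\le A\,e^{-\mu_0s-\beta_0H_s}$;
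\item[(ii)] for each $s$, $\widetilde f_N^{(s)}(0)\to f_0^{(s)}$ locally uniformly off the diagonal.
\end{itemize}
\end{Def}

The basic example is that of the \emph{conditioned data}
\begin{equation}\label{cond}
f_N(0)=\cZ_N^{-1}f_0^{\otimes N}e^{-\beta_0U_N},\qquad \cZ_n=\int f_0^{\otimes n}e^{-\beta_0U_n}\,dZ_n ,
\end{equation}
built on a continuous probability density $f_0\le e^{-\mu-\beta_0|v|^2/2}$. They are admissible for $\mu>\mu_0$, with limit $f_0^{\otimes s}$ (Lemma~\ref{lem:cond}).

\begin{Thm}\label{main}
Consider hard spheres, or a potential satisfying Assumption~\ref{ass}. There is a time $T>0$, depending only on $d,\beta_0,\mu_0$, such that the following holds for all admissible data. The hierarchy \eqref{BH} has a solution $(f^{(s)})$ on $[0,T]$, unique in the class of Proposition~\ref{prop:BH}. For every $s$ and every compact set $K\subset\R^{ds}$ of off-diagonal positions,
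\begin{equation}\label{conv}
\sup_{0\le t\le T}\ \esssup_{X_s\in K}\int\big|f_N^{(s)}-f^{(s)}\big|(t,X_s,V_s)\,dV_s\longrightarrow0 ,
\end{equation}
and the same is true of $\widetilde f_N^{(s)}$.

If $f_0^{(s)}=f_0^{\otimes s}$, then $f^{(s)}=f^{\otimes s}$, where $f$ solves the Boltzmann equation with datum $f_0$.

For hard spheres with the data \eqref{cond} and $f_0$ Lipschitz in $x$, the quantity in \eqref{conv} is $O(\eps^\gamma)$, where
\[
\gamma=\frac{d+1}{d+2}\,\cdot
\]
\end{Thm}

\begin{Rmk}
Theorem~\ref{main} contains the two main results of \cite{GST}, namely Theorems 8 and 11 there. Integrating against a bounded function of $V_s$ gives the convergence of observables. Marginals are defined almost everywhere, hence the essential supremum; it is a supremum for continuous functions. The rate obtained in \cite{GST} for the data \eqref{cond} is $\eps^\alpha$ with $\alpha<(d-1)/(d+1)$.

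For potentials, \cite{GST} also requires $r\Phi''+2\Phi'\ge0$. That condition allows one to rewrite \eqref{C0} with a cross-section, by a change of variables. We do not need it.
\end{Rmk}

\subsection{Background and references}
The theorem is due to Lanford \cite{La} for hard spheres, and to King \cite{Ki} for potentials; King used the truncated marginals of Grad \cite{Gr}. Classical accounts are \cite{CIP,Sp91}. Detailed quantitative proofs were given by Gallagher, Saint-Raymond and Texier \cite{GST}, and by Pulvirenti, Saffirio and Simonella \cite{PSS}, who reach more general potentials and already dispense with the cross-section. Denlinger \cite{De} and Bodineau, Gallagher, Saint-Raymond and Simonella \cite{BGSS18} studied convergence on configurations with no collision in the past, an idea which goes back to \cite{Ki}.

These proofs have three steps.
\begin{itemize}
\item[(i)] A hierarchy is derived. Its collision term is an integral over a hypersurface, which for hard spheres needs a justification of its own \cite{Sp06,Si}. For potentials it also involves a sum over clusters.
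\item[(ii)] The hierarchy is expanded in collision trees, and the series is bounded.
\item[(iii)] The particle and Boltzmann pseudo-trajectories of each tree are compared, after removing those with recollisions.
\end{itemize}
An alternative is a cluster expansion on the physical trajectories \cite{BGSS22}; see \cite{BGSS26} for a survey. The time restriction has recently been lifted, by far longer arguments, for hard spheres \cite{DHM} and for potentials \cite{DJW,OAI}. Those results concern $L^1$ convergence for smoother, factorized, grand-canonical data, and they are not used here.

\subsection{New contributions}
Our proof contains no boundary trace, cluster expansion, tree or pseudo-trajectory. Neither the energy nor the number of collisions is truncated.

In Part 2 we truncate the marginals by a \textbf{smooth cutoff}. The hierarchy then follows from the chain rule, for both interactions at once. Its collision term is an ordinary integral over a shell, and the operator \eqref{C0} can be written exactly in the same form.

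In Part 3 we take the \textbf{supremum of the error over the positions}, among configurations with no collision in the past, and then \textbf{integrate in the velocities}. Transport does not increase this quantity, and the collision term acts on it as in a spatially homogeneous equation. Only one recollision estimate is needed: a point in uniform motion spends little time near a straight line. The bound does not depend on the positions, so its stability under translations is automatic.

Several tools are borrowed. Writing the collision operator through the backward two-body flow goes back to Bogoliubov \cite{Bo}. Time-dependent Gaussian weights are used as in Ukai \cite{Uk}, and dual $L^1$ weights appear in \cite{De}. Lemma~\ref{lem:KS} removes one constraint at a time, as in the Kirkwood--Salsburg equations \cite{Ru}. Controlling recollisions through the collision times and the invariance of the scattering measure is an idea of \cite{PSS}, where it is applied to whole trees. Comparing two solutions at nearby points is the familiar doubling of variables \cite{Kr}. The estimate on conditioned data is essentially that of \cite{GST}. All of these are proved below in the form we need.

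%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\part{Hierarchies and uniform bounds}

\section{The two-body problem}

This section collects the facts about scattering that we need, and rewrites \eqref{C0} as an integral over a shell. We take $\eps=1$ throughout the section.

\subsection{Backward motion}
Place two particles at $(0,v)$ and $(y,v_1)$ at time $0$, with $|y|>1$, and let $\xi(\sigma)$, $\sigma\le0$, be their relative position. Put $u=v_1-v$, and let $p$ be the projection of $y$ on $u^\perp$. We discard once and for all the null set where $u=0$, $p=0$ or $|p|=1$.

We call $(y,u)$ \emph{deflected} if $y\cdot u>0$ and $|p|<1$. In that case the backward motion reaches the unit sphere at
\[
\nu=p+\sqrt{1-|p|^2}\,u/|u| .
\]
Otherwise the backward motion is free.

\begin{Lem}\label{lem:two}
For large negative $\sigma$, the velocity $\xi'(\sigma)$ is a constant $u^*=u^*(y,u)$, with $|u^*|=|u|$. In particular
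\[
D(y,u):=\sup_{\sigma\le0}|\xi(\sigma)-\sigma u^*|<\infty .
\]
If $(y,u)$ is deflected, then $u^*\ne\pm u$. For hard spheres, $D\le4$ when $|y|\le2$.
\end{Lem}

\begin{proof}
Only the deflected case needs a proof. For hard spheres, $u^*=u-2(u\cdot\nu)\nu$, with $u\cdot\nu>0$ and $\nu$ not parallel to $u$. If $|y|\le2$, the collision time $\sigma_0$ satisfies $|\sigma_0u|\le2$. On $[\sigma_0,0]$ both $|\xi|$ and $|\sigma u^*|$ are at most $2$, and $\xi-\sigma u^*$ is constant before $\sigma_0$. Hence $D\le4$.

For a potential, $|\xi'|^2+4\Phi(\xi)=|u|^2$ and $\xi''=k\xi$, where $k=-2\Phi'(|\xi|)/|\xi|$ is positive in the unit ball and zero outside. Thus $\frac12(|\xi|^2)''=|\xi'|^2+k|\xi|^2$ has a positive lower bound. Indeed, either $|\xi'|^2\ge|u|^2/2$, or $|u|^2/8\le\Phi(\xi)\le|u|^2/4$, which confines $|\xi|$ to a compact subset of $(0,1)$. So $\xi$ stays in the ball during one bounded time interval, and the first assertion follows.

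Let $\sigma_0$ be the time of closest approach, and set $n_1=\xi(\sigma_0)$, $n_2=\xi'(\sigma_0)$. These vectors are orthogonal, and they are nonzero because the angular momentum $|p||u|$ is nonzero. Both $\xi\cdot n_1$ and $\xi\cdot n_2$ solve $\varphi''=k\varphi$, so they are convex where positive and concave where negative. The first has a strict positive minimum at $\sigma_0$, whence $u^*\cdot n_1<0<u\cdot n_1$. The second vanishes at $\sigma_0$ with positive slope, whence $u^*\cdot n_2>0$ and $u\cdot n_2>0$. Therefore $u^*\neq\pm u$.
\end{proof}

The incoming velocities are
\begin{equation}\label{vstar}
v^*=v+\tfrac12(u-u^*),\qquad v_1^*=v+\tfrac12(u+u^*),
\end{equation}
and $|v^*|^2+|v_1^*|^2=|v|^2+|v_1|^2$. In the deflected case they are the velocities associated with $\nu$ in \eqref{C0}, and both differ from $v$. Otherwise $(v^*,v_1^*)=(v,v_1)$. The positions at time $\sigma$ are $\frac12\big(y+\sigma(v+v_1)\mp\xi(\sigma)\big)$, and $|y|\le D$. Consequently,
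\begin{equation}\label{dev}
\text{at every time $\sigma\le0$, the two particles are within $D$ of $\sigma v^*$ and $\sigma v_1^*$ respectively.}
\end{equation}

\subsection{The collision operator as a shell integral}
Fix a smooth radial function $\chi$ on $\R^d$, nondecreasing in $|y|$, equal to $0$ for $|y|\le1$ and to $1$ for $|y|\ge2$. Set $c_\chi=\int|\partial_1\chi|$, so that $\int|u\cdot\nabla\chi(y)|\,dy=c_\chi|u|$.

\begin{Lem}\label{lem:shell}
With $u=v_{s+1}-v_i$ and the incoming velocities given by \eqref{vstar},
\begin{equation}\label{C0shell}
\cC^0h(Z_s)=\sum_{i=1}^s\int u\cdot\nabla\chi(y)\;h(X_s,x_i,V^*_{s+1})\,dy\,dv_{s+1}.
\end{equation}
Moreover, for every measurable $\varphi\ge0$,
\begin{equation}\label{inv}
\int\varphi(v^*,v_1^*)\,|u\cdot\nabla\chi(y)|\,dy\,dv\,dv_1=c_\chi\int\varphi(v,v_1)\,|v_1-v|\,dv\,dv_1 .
\end{equation}
\end{Lem}

\begin{proof}
Write $y=p+ru/|u|$, so that $u\cdot\nabla\chi=|u|\partial_r\chi$. For fixed $p$, the incoming velocities are constant on each half-line $\pm r>0$, and the integral of $\partial_r\chi$ over that half-line is $\pm(1-\chi(p))$. If $|p|>1$, neither half-line is deflected and the two contributions cancel. If $|p|<1$, then $\chi(p)=0$, and the half-lines give the gain and loss terms of \eqref{C0}, because $|u|\,dp=(\nu\cdot u)_+\,d\nu$.

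For \eqref{inv}, fix $v+v_1$ and $|u|$. The map $(y,u)\mapsto u^*$ commutes with rotations. It therefore sends the measure $|u\cdot\nabla\chi(y)|\,dy\,du$, where $du$ is the surface measure of the sphere of radius $|u|$, to a rotation-invariant measure on that sphere. Comparing total masses shows that this measure is $c_\chi|u|\,du$.
\end{proof}

From now on we write $dm_i=|(v_{s+1}-v_i)\cdot\nabla\chi(y)|\,dy\,dv_{s+1}$.

\section{Smoothly truncated marginals and a priori estimates}

Here we derive the hierarchy for the particle system, and bound it and its limit by explicit majorants. Statements about the particle system hold for $\eps$ small enough and for almost every configuration. The letter $C$ denotes constants that may depend on $d,\beta_0,\mu_0$ and the data, but on no other parameter.

\subsection{Majorants and the limiting hierarchy}
For $0\le t\le T$, with $\lambda T\le\min(1,\beta_0/2)$, let
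\[
M_s(t,Z_s)=\exp\big(-\mu_0s-\beta_0H_s+\lambda t(s+H_s)\big).
\]
Let $M_s^0(t,V_s)$ be the same function with $|V_s|^2/2$ in place of $H_s$. Then $M_s\le M_s^0$, and since $\Phi\ge0$,
\begin{equation}\label{Mstep}
M_{s+1}(t,Z_{s+1})\le e^{1-\mu_0}e^{-\beta_0|v_{s+1}|^2/4}M_s(t,Z_s).
\end{equation}
We choose $\lambda=\lambda(d,\beta_0,\mu_0)$ so large that, for all $v$,
\[
c_\chi e^{1-\mu_0}\int|v_1-v|\,e^{-\beta_0|v_1|^2/4}\,dv_1\le\frac\lambda4\Big(1+\frac{|v|^2}2\Big).
\]
This gives
\begin{equation}\label{super}
\sum_{i=1}^s\int M_{s+1}(t,X_s,x_i+\eps y,V_{s+1})\,dm_i\le\frac14\,\partial_tM_s(t,Z_s),
\end{equation}
and the same inequality for $M^0$. The time $T$ will be reduced once more, in Section~\ref{sec:L1}.

Note that Definition~\ref{adm} implies that $f_0^{(s)}$ is symmetric and that $0\le f_0^{(s)}\le AM_s^0(0)$.

\begin{Prop}\label{prop:BH}
Among sequences of continuous functions on $[0,T]\times\R^{2ds}$ with $\sup_{s,t,Z_s}|f^{(s)}|/M_s^0<\infty$, the hierarchy \eqref{BH} has a unique solution. It is symmetric, and
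\[
|f^{(s)}|\le AM_s^0,\qquad|\cC^0f^{(s+1)}|\le A\,\partial_tM_s^0 .
\]
If $f_0^{(s)}=f_0^{\otimes s}$, then $f^{(s)}=f^{\otimes s}$, where $f$ solves the Boltzmann equation.
\end{Prop}

\begin{proof}
The operator $\cC^0$ preserves symmetry. It also preserves continuity: take $u$ as integration variable in \eqref{C0shell}, and use \eqref{vstar} and dominated convergence. If $|h^{(s+1)}|\le BM_{s+1}^0$, then by \eqref{C0shell} and \eqref{super}
\[
\Big|\int_0^tS(t-\tau)\,\cC^0h^{(s+1)}(\tau)\,d\tau\Big|\le\frac B4\big(M_s^0(t)-M_s^0(0)\big).
\]
So the right-hand side of \eqref{BH} is a contraction which preserves the ball of radius $A$.

If $f_0^{\otimes s}\le AM_s^0(0)$ for all $s$, then $f_0\le M_1^0(0)$. Since $M_2^0=M_1^0\otimes M_1^0$, the same estimate shows that the Duhamel map of the Boltzmann equation preserves $\{|f|\le M_1^0\}$, and is $\frac12$-Lipschitz there. Let $f$ be its fixed point. By Leibniz' rule along free trajectories, $(f^{\otimes s})$ solves \eqref{BH}, and uniqueness concludes the proof.
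\end{proof}

\subsection{Smooth truncation}
Let $\chi_{ij}=\chi\big((x_j-x_i)/\eps\big)$. For $0\le k\le s\le N$ define
\[
g_{s,k}(t,Z_s)=\int f_N(t,Z_s,\hat Z)\prod_{i\le k}\ \prod_{j>s}\chi_{ij}\;d\hat Z,\qquad g_s=g_{s,s}.
\]
We set $g_{s,k}=0$ for $s>N$. The function $g_s$ is symmetric, and
\begin{equation}\label{order}
0\le g_s\le\widetilde f_N^{(s)}\le f_N^{(s)}=g_{s,0}.
\end{equation}
The following lemma shows that the cutoffs can be removed at little cost.

\begin{Lem}\label{lem:KS}
There is $C_0=C_0(d,\beta_0,\mu_0)$ with the following property. Let $C_0\eps\le1$, and suppose that, at some time $t\le T$, one has $g_s\le AM_s$ for all $s\ge n$. Then, at that time, for $s\ge n$ and $k\le s$,
\[
0\le g_{s,k}-g_s\le C_0\eps\,(2^{s-k}-1)AM_s .
\]
In particular $g_{s,k}\le2^{s-k}AM_s$.
\end{Lem}

\begin{proof}
We use descending induction on $s$, the case $s\ge N$ being trivial. Let $1\le l\le s$. Since $1-\prod_{j>s}\chi_{lj}\le\sum_{j>s}\one_{|x_j-x_l|\le2\eps}$, the symmetry of $f_N$ gives
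\[
0\le g_{s,l-1}-g_{s,l}\le N\int_{|x_{s+1}-x_l|\le2\eps}g_{s+1,l-1}\,dx_{s+1}\,dv_{s+1}.
\]
By induction, $g_{s+1,l-1}\le2^{s-l+2}AM_{s+1}$. By \eqref{Mstep} and $N\eps^d=\eps$, the right-hand side is therefore at most $C_0\eps\,2^{s-l}AM_s$. Now sum over $k<l\le s$.
\end{proof}

\subsection{The hierarchy and its uniform bound}
With $u=v_{s+1}-v_i$, define
\begin{equation}\label{Ceps}
\cC^\eps h(Z_s)=\Big(1-\frac sN\Big)_+\sum_{i=1}^s\int u\cdot\nabla\chi(y)\prod_{\substack{l\le s\\ l\ne i}}\chi\Big(y+\frac{x_i-x_l}\eps\Big)\,h(X_s,x_i+\eps y,V_{s+1})\,dy\,dv_{s+1}.
\end{equation}

\begin{Prop}\label{prop:BBGKY}
For all $s\ge1$ and $t\le T$,
\begin{equation}\label{BBGKY}
g_s(t,\Psi_s^tZ_s)=g_s(0,Z_s)+\int_0^t(\cC^\eps g_{s+1,s})(\tau,\Psi_s^\tau Z_s)\,d\tau ,
\end{equation}
and
\begin{equation}\label{apriori}
g_s\le AM_s,\qquad|\cC^\eps g_{s+1,s}|\le A\,\partial_tM_s .
\end{equation}
\end{Prop}

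\begin{proof}
We use descending induction on $s$. For $s\ge N$ the collision term vanishes, and the claim follows from the Liouville equation and conservation of energy. In particular $f_N$ is bounded.

Let $s<N$. The induction hypothesis and Lemma~\ref{lem:KS} give $g_{s+1,s}\le2AM_{s+1}$. By \eqref{super}, the integral defining $\cC^\eps g_{s+1,s}$ converges absolutely and satisfies the second bound in \eqref{apriori}.

Let the two groups of particles evolve independently:
\[
Z(\tau)=(\Psi_s^\tau Z_s,\Psi_{N-s}^\tau\hat Z),\qquad F(\tau)=f_N(\tau,Z(\tau)),\qquad\Pi(\tau)=\prod_{i\le s<j}\chi_{ij}(Z(\tau)).
\]
This decoupled flow preserves the Lebesgue measure. Hence, for almost every $(Z_s,\hat Z)$, the point $Z(\tau)$ lies in the domain of $\Psi_N$ at every rational time at which $\Pi>0$. On an interval where $\Pi>0$ the two groups do not interact. There $Z(\tau)$ is an orbit of $\Psi_N$, and $F$ is constant.

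Thus $\Pi$ is Lipschitz, and $F$ is bounded and locally constant on $\{\Pi>0\}$. It follows that $F\Pi$ is Lipschitz, with derivative $F\Pi'$ almost everywhere, so that
\[
F(t)\Pi(t)-F(0)\Pi(0)=\frac1\eps\sum_{i\le s<j}\int_0^tF\;(v_j-v_i)\cdot\nabla\chi\Big(\frac{x_j-x_i}\eps\Big)\prod_{\substack{i'\le s<j'\\(i',j')\ne(i,j)}}\chi_{i'j'}\;d\tau .
\]
Integrate in $\hat Z$, using that $\Psi_{N-s}^\tau$ preserves the measure. By symmetry, all $N-s$ values of $j$ contribute as $j=s+1$ does. Integration over the particles $s+2,\dots,N$ produces $g_{s+1,s}$. The substitution $x_{s+1}=x_i+\eps y$ produces the factor $(N-s)\eps^{d-1}=1-s/N$. This is \eqref{BBGKY}; Fubini's theorem applies by the absolute convergence noted above.

Finally, $g_s(0)\le AM_s(0)$ by \eqref{order} and admissibility, and $M_s(\tau,\cdot)$ is invariant under $\Psi_s$. So \eqref{BBGKY} gives $g_s(t)\le AM_s(0)+A\int_0^t\partial_tM_s=AM_s(t)$.
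\end{proof}

By Lemma~\ref{lem:KS} and \eqref{order}, we now have on $[0,T]$
\begin{equation}\label{remove}
0\le g_{s+1,s}-g_{s+1}\le C\eps M_{s+1},\qquad
0\le\widetilde f_N^{(s)}-g_s\le f_N^{(s)}-g_s\le C\eps\,2^sM_s .
\end{equation}
It is therefore enough to prove the convergence of $g_s$.

\subsection{Conditioned data}

\begin{Lem}\label{lem:cond}
For the data \eqref{cond} and $s\le N$, each of $g_s(0)$ and $\widetilde f_N^{(s)}(0)$ has the form $\rho(X_s)f_0^{\otimes s}e^{-\beta_0U_s}$, with
\[
1-Cs\eps\le\rho\le e^{Cs\eps}.
\]
In particular these data are admissible if $\mu>\mu_0$, with limit $f_0^{\otimes s}$.
\end{Lem}

\begin{proof}
The density $f_0$ gives mass at most $c\,\eps^d$ to any spatial ball of radius $2\eps$, for some constant $c$. Set $\cZ_0=1$. Integrating out the last particle gives
\[
(1-c\eps)\cZ_n\le\cZ_{n+1}\le\cZ_n,\qquad 0\le n<N .
\]
In both marginals, the cutoff vanishes when the two groups interact, and it lies between $1-\sum_{i\le s<j}\one_{|x_i-x_j|\le2\eps}$ and $1$. Hence they have the stated form, with $\rho\ge0$ and
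\[
\cZ_{N-s}-sc\eps\,\cZ_{N-s-1}\le\cZ_N\,\rho\le\cZ_{N-s}.
\]
(The subtracted term is absent if $s=N$.) If $c\eps\le\frac12$, it follows that $1-2sc\eps\le\rho\le(1-c\eps)^{-s}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\part{Convergence}

\section{Control of recollisions}

This section contains all the geometry of the proof. We show that a configuration with no collision in the past usually keeps this property when one particle is added. We fix $L>0$ and a length $\delta\in[4\eps,1]$, and set $\eta=\delta^\gamma$.

\subsection{Adding one particle to a good configuration}

\begin{Def}
A configuration $Z_s$ is \emph{good at time $t$}, written $Z_s\in\cG_s(t)$, if
\[
|x_i-x_j-\sigma(v_i-v_j)|>\delta\quad(i\ne j,\ 0\le\sigma\le t),\qquad\text{and}\qquad\|X_s\|\le L+s+(T-t)|V_s| .
\]
\end{Def}

The second condition only serves to localize in space, since the data converge only locally uniformly. If $Z_s\in\cG_s(t)$ and $0\le\sigma\le t$, then $\Psi_s^{-\sigma}Z_s=(X_s-\sigma V_s,V_s)\in\cG_s(t-\sigma)$.

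\begin{Lem}\label{lem:add}
Let $Z_s\in\cG_s(\tau)$, $i\le s$, $1<|y|<2$ and $u=v_{s+1}-v_i$. Assume that
\begin{itemize}
\item[(a)] $\tau\ge\eta$, \ $\eps D(y,u)\le\delta$ \ and \ $\eta|u|>2\delta$;
\item[(b)] $\dist\big(x_i-x_j,\ \R\,(w-v_j)\big)>2\delta$ for all $j\le s$ with $j\ne i$, and all $w\in\{v_i^*,v_{s+1}^*\}\setminus\{v_i\}$.
\end{itemize}
Then $\Psi_{s+1}^{-\eta}(X_s,x_i+\eps y,V_{s+1})=(X'',V^*_{s+1})$, where
\[
(X'',V^*_{s+1})\in\cG_{s+1}(\tau-\eta),\qquad\big\|X''-\big((X_s,x_i)-\eta V^*_{s+1}\big)\big\|\le\delta .
\]
\end{Lem}

\begin{proof}
Going backward by a time $\sigma\in[0,\tau]$, let the pair $(i,s+1)$ follow the two-body motion, and let the other particles move freely. By \eqref{dev}, rescaled by $\eps$, each member of the pair stays within $\eps D\le\delta$ of $x_i-\sigma w$, where $w$ is its incoming velocity.

If $w\ne v_i$, then by (b) this particle stays at distance greater than $\delta$ from every $j\le s$, $j\ne i$. If $w=v_i$, then by Lemma~\ref{lem:two} there is no deflection and the particle is $i$. It then follows its original free path, and the same conclusion holds because $Z_s$ is good. The other pairs are also separated by more than $\delta$. Hence the motion just described is the true one.

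For $\sigma\ge\eta$, the distance between $i$ and $s+1$ is at least $\sigma|u|-\eps D>\delta$. So their interaction is over, and the velocities are $V^*_{s+1}$. It remains to note that $|V_s|\le|V^*_{s+1}|$ and $\delta\le1$, whence
\[
\|X''\|\le\|X_s\|+\eta|V^*_{s+1}|+\delta\le L+s+1+(T-\tau+\eta)|V^*_{s+1}| .\qedhere
\]
\end{proof}

\subsection{Size of the pathological set}
For three velocities $v,w,v'$, let
\[
q(v,w,v')=|w-v|\,\sin\angle(w-v,\,w-v') ,
\]
with $q=0$ if the angle is undefined. With $u=v_1-v$, set
\[
\theta_0(y,u)=\one_{\eps D(y,u)>\delta}+\one_{\eta|u|\le2\delta},\qquad
\theta(y,v,v_1,v')=\sum_{w\in\{v^*,v_1^*\}\setminus\{v\}}\min\Big(1,\frac\delta{q(v,w,v')}\Big).
\]

\begin{Lem}\label{lem:time}
Fix $i$, $y$ and $V_{s+1}$, and let $X_s(\tau)$ move freely with velocities $V_s$. The set of $\tau\in[0,T]$ at which {\rm(a)} or {\rm(b)} fails has measure at most
\[
C\Big(\eta+\theta_0(y,u)+\sum_{j\le s,\ j\ne i}\theta(y,v_i,v_{s+1},v_j)\Big),
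\]
whatever the positions.
\end{Lem}

\begin{proof}
The first two terms account for (a). For (b), let $P$ be the orthogonal projection on $(w-v_j)^\perp$. The point $P(x_i-x_j)(\tau)$ moves with the constant velocity $P(v_i-v_j)=P(v_i-w)$, whose norm is $q(v_i,w,v_j)$. It therefore spends a time at most $4\delta/q$ in the ball of radius $2\delta$.
\end{proof}

Let $b=(1-\gamma)\beta_0/4$ and $\Gamma(v)=(b/\pi)^{d/2}e^{-b|v|^2}$. The total effect of the pathological set will be measured by the three-particle integral
\[
R=\int\big(\theta_0(y,u)+\theta(y,v,v_1,v')\big)\,|u\cdot\nabla\chi(y)|\;\Gamma(v)\Gamma(v_1)\Gamma(v')\,dy\,dv\,dv_1\,dv' .
\]

\begin{Lem}\label{lem:R}
One has $\lim_{\delta\to0}\limsup_{\eps\to0}R=0$. For hard spheres and $\delta=4\eps$, one has $R\le C\delta^\gamma$.
\end{Lem}

\begin{proof}
The first claim follows from dominated convergence: $D$ is finite, $\delta/\eta\to0$, and $q>0$ unless $v'$ lies on the line through $v$ and $w$.

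For hard spheres, $\eps D\le\delta$ by Lemma~\ref{lem:two}. So $\theta_0$ contributes at most $C(\delta/\eta)^{d+1}=C\delta^\gamma$. In $\theta$ we use $\min(1,\delta/q)\le\delta^\gamma q^{-\gamma}$. If $P'$ is the projection on $(w-v)^\perp$, then $q=|w-v|\,|P'(w-v')|/|w-v'|$. Since $\gamma<1\le d-1$,
\[
\int q^{-\gamma}\,\Gamma(v')\,dv'\le C(1+|w|)\,|w-v|^{-\gamma}.
\]
Here $|w|\le|v|+|v_1|$, and $|w-v|$ is one of $|u|$, $|u||p|$ and $|u|\sqrt{1-|p|^2}$, the last two occurring only for $|p|<1$. Each line $p+\R u$ has mass at most $2|u|$ for the density $|u\cdot\nabla\chi|$, and has no mass if $|p|>2$. Moreover $|p|^{-\gamma}$ and $(1-|p|^2)^{-\gamma/2}$ are integrable on the unit ball of $\R^{d-1}$. Hence $\theta$ contributes at most
\[
C\delta^\gamma\int|u|^{1-\gamma}(1+|v|+|v_1|)\,\Gamma(v)\Gamma(v_1)\,dv\,dv_1\le C\delta^\gamma .\qedhere
\]
\end{proof}

\section{Proof of the convergence theorem}

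We now define the error, show that it satisfies a closed linear inequality in the velocity variables, and solve that inequality in a weighted $L^1$ space.

\subsection{A closed inequality for the error}
Set
\[
e_s(t,V_s)=\esssup_{X_s:\ (X_s,V_s)\in\cG_s(t)}\ \ \sup_{\|\bar X_s-X_s\|\le s\delta}\big|g_s(t,X_s,V_s)-f^{(s)}(t,\bar X_s,V_s)\big| ,
\]
with $e_s=0$ if there is no such $X_s$. The second supremum will absorb the small displacements created by collisions. The function $e_s$ is measurable, symmetric in the velocities, and bounded by $2AM_s^0$.

\begin{Prop}\label{prop:step}
For all $s\ge1$ and $t\le T$,
\begin{equation}\label{step}
e_s(t,V_s)\le e_s(0,V_s)+r_s(V_s)+\sum_{i=1}^s\int_0^t\!\!\int e_{s+1}(\tau,V^*_{s+1})\,dm_i\,d\tau ,
\end{equation}
where
\[
r_s=C\sum_{i=1}^s\int\Big(\eta\,(s+|V_{s+1}|^2)+\theta_0(y,u)+\sum_{j\le s,\ j\ne i}\theta(y,v_i,v_{s+1},v_j)\Big)M_{s+1}^0(T,V_{s+1})\,dm_i .
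\]
\end{Prop}

\begin{proof}
Let $Z_s\in\cG_s(t)$ and $\|\bar X_s-X_s\|\le s\delta$. Put $X_s(\tau)=X_s-(t-\tau)V_s$, and define $\bar X_s(\tau)$ likewise. Since $\delta\ge4\eps$, the product of cutoffs in \eqref{Ceps} equals $1$ at $X_s(\tau)$ for $|y|\le2$. Subtracting \eqref{BH}, written with \eqref{C0shell}, from \eqref{BBGKY} gives
\begin{align*}
g_s(t,X_s,V_s)-f^{(s)}(t,\bar X_s,V_s)={}&g_s(0,X_s(0),V_s)-f_0^{(s)}(\bar X_s(0),V_s)\\
&+\sum_{i=1}^s\int_0^t\!\!\int u\cdot\nabla\chi(y)\,\Delta_i\,dy\,dv_{s+1}\,d\tau ,
\end{align*}
where
\begin{gather*}
\Delta_i=\Big(1-\frac sN\Big)_+g_{s+1,s}(\tau,Z')-f^{(s+1)}(\tau,\bar X',V^*_{s+1}),\\
Z'=\big(X_s(\tau),x_i(\tau)+\eps y,V_{s+1}\big),\qquad\bar X'=\big(\bar X_s(\tau),\bar x_i(\tau)\big).
\end{gather*}
The initial term is at most $e_s(0,V_s)$ in absolute value. Write $M=M_{s+1}^0(T,V_{s+1})$, and distinguish two cases.

\smallskip
$\bullet$ If (a) or (b) fails for $(X_s(\tau),V_s)$, we use $|\Delta_i|\le3AM$. By Lemma~\ref{lem:time}, these times contribute at most $r_s$.

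\smallskip
$\bullet$ Otherwise Lemma~\ref{lem:add} applies, and we step back by the time $\eta$. There is no potential energy in $Z'$. So \eqref{BBGKY} and \eqref{apriori} at order $s+1$, and Proposition~\ref{prop:BH}, give
\begin{align*}
\big|g_{s+1}(\tau,Z')-g_{s+1}(\tau-\eta,X'',V^*_{s+1})\big|&\le C\eta\,(s+|V_{s+1}|^2)M,\\
\big|f^{(s+1)}(\tau,\bar X',V^*_{s+1})-f^{(s+1)}(\tau-\eta,\bar X'-\eta V^*_{s+1},V^*_{s+1})\big|&\le C\eta\,(s+|V_{s+1}|^2)M .
\end{align*}
By \eqref{remove} and $1/N\le\eps\le\eta$, replacing $(1-s/N)_+g_{s+1,s}$ by $g_{s+1}$ costs at most $Cs\eta M$. Finally, $(X'',V^*_{s+1})$ is good at time $\tau-\eta$, and $\|X''-(\bar X'-\eta V^*_{s+1})\|\le(s+1)\delta$. Therefore
\[
|\Delta_i|\le e_{s+1}(\tau-\eta,V^*_{s+1})+C\eta\,(s+|V_{s+1}|^2)M .
\]

\smallskip
The maps $(\tau,Z_s,y,v_{s+1})\mapsto(\tau,Z')$ and $(\tau,Z')\mapsto(\tau-\eta,\Psi_{s+1}^{-\eta}Z')$ preserve the Lebesgue measure up to a constant factor. Hence, for almost every $Z_s$, the bounds above hold for almost every $(\tau,y,v_{s+1})$ and for all $\bar X_s$. Integrating them gives a bound that does not depend on $X_s$ or $\bar X_s$, and \eqref{step} follows.
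\end{proof}

\subsection{Weighted $L^1$ estimate}\label{sec:L1}
Define $a$, $\kappa$ and the final value of $T$ by
\[
a\,e^{2-\mu_0}(\pi/b)^{d/2}=\frac12,\qquad\kappa=\frac{c_\chi}a,\qquad T=\min\Big(\frac1\lambda,\frac{\beta_0}{2\lambda},\frac1\kappa,\frac b\kappa\Big).
\]
They depend only on $d,\beta_0,\mu_0$. Set
\[
\omega_s(t,V_s)=a^se^{\kappa(T-t)(s+|V_s|^2)},\qquad G_s(V_s)=e^{(1-\mu_0)s-2b|V_s|^2}.
\]
On $[0,T]$ we then have
\begin{equation}\label{weights}
M_s^0\le G_s,\qquad\omega_sG_s\le2^{-s}\,\Gamma^{\otimes s},\qquad a\,\omega_s(t,V_s)\le\omega_{s+1}(t,V_{s+1})=\omega_{s+1}(t,V^*_{s+1}).
\end{equation}

\begin{Prop}\label{prop:L1}
Let $I=\sum_{s\ge1}\int\omega_s(0)\,e_s(0)\,dV_s$. For all $t\le T$,
\[
\sum_{s\ge1}a^s\int e_s(t)\,dV_s\le I+C(\eta+R).
\]
\end{Prop}

\begin{proof}
Let $\bar e_s\ge e_s$ be the right-hand side of \eqref{step}, and put
\[
n_s(t)=\kappa\int(s+|V_s|^2)\,\omega_se_s\,dV_s .
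\]
By \eqref{weights}, all the integrals below converge, and $n_s\le Cs2^{-s}$. By \eqref{weights} and \eqref{inv},
\[
\int\omega_s\,\partial_t\bar e_s\,dV_s\le\frac{c_\chi}a\int\sum_{i=1}^s|v_{s+1}-v_i|\;\omega_{s+1}e_{s+1}\,dV_{s+1}.
\]
Since $\omega_{s+1}e_{s+1}$ is symmetric, the sum in the integrand may be replaced by $2\sum_{l\le s+1}|v_l|$, which is at most $s+1+|V_{s+1}|^2$. The right-hand side is thus at most $n_{s+1}$. As $\partial_t\omega_s=-\kappa(s+|V_s|^2)\omega_s$, we obtain
\[
\frac d{dt}\int\omega_s\bar e_s\,dV_s\le n_{s+1}-n_s .
\]
The sum over $s$ telescopes, $n_1\ge0$, and $n_s\to0$ uniformly in time. Hence
\[
\sum_s\int\omega_s(t)\,\bar e_s(t)\,dV_s\le I+\sum_s\int\omega_s(0)\,r_s\,dV_s .
\]
By \eqref{weights} and the definition of $R$, we have $\int\omega_s(0)\,r_s\,dV_s\le Cs^22^{-s}(\eta+R)$. Since $\omega_s\ge a^s$, the result follows.
\end{proof}

\subsection{Convergence for admissible data}
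Fix $s$ and $K$, and choose $L$ such that $\|X_s\|\le L$ on $K$. Suppose that $X_s\in K$ and $(X_s,V_s)\notin\cG_s(t)$. Then, for some $i\ne j$, the line $\R(v_i-v_j)$ passes within $\delta$ of $x_i-x_j$, so it makes an angle at most $C_K\delta$ with that vector. Under the measure $G_s\,dV_s$ the direction of $v_i-v_j$ is uniformly distributed. These velocities therefore have measure at most $C_{s,K}\delta$.

Together with \eqref{remove} and Proposition~\ref{prop:L1}, and since $\eps\le\delta\le\eta$, this gives
\begin{equation}\label{final}
\sup_{t\le T}\ \esssup_{X_s\in K}\int\big|f_N^{(s)}-f^{(s)}\big|\,dV_s\le C_{s,K}\,(I+\eta+R),
\end{equation}
and the same bound for $\widetilde f_N^{(s)}$.

It remains to estimate $I$. For fixed $k$, $V_k$ and $\delta$, the positions $X_k$ with $(X_k,V_k)\in\cG_k(0)$ lie in a compact off-diagonal set. By \eqref{remove} and admissibility,
\[
\limsup_{\eps\to0}e_k(0,V_k)\le\sup\Big\{\big|f_0^{(k)}(X_k,V_k)-f_0^{(k)}(\bar X_k,V_k)\big|:\ \|X_k\|\le L+k+T|V_k|,\ \|\bar X_k-X_k\|\le k\delta\Big\}.
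\]
The right-hand side tends to $0$ with $\delta$, because $f_0^{(k)}$ is continuous. Since $\omega_k(0)e_k(0)\le2A\,2^{-k}\Gamma^{\otimes k}$, dominated convergence gives $\lim_{\delta\to0}\limsup_{\eps\to0}I=0$.

The left-hand side of \eqref{final} does not depend on $\delta$. Letting $\eps\to0$ and then $\delta\to0$, and using Lemma~\ref{lem:R}, we obtain \eqref{conv}. The statement on tensorized data is part of Proposition~\ref{prop:BH}.

\subsection{Rate of convergence for hard spheres}
Consider the data \eqref{cond} with $f_0$ Lipschitz in $x$, and take $\delta=4\eps$. As in the proof of Proposition~\ref{prop:BH}, admissibility implies $f_0\le e^{-\mu_0-\beta_0|v|^2/2}$. By Lemma~\ref{lem:cond}, on $\cG_k(0)$ and for small $\eps$,
\[
\big|g_k(0)-f_0^{\otimes k}\big|\le Ck\eps\,e^{Ck\eps}f_0^{\otimes k}\le Ck\eps\,G_k .
\]
This remains true for $k>N$, since then $g_k=0$ and $k\eps\ge1$. Interpolating between the Lipschitz bound and the Gaussian bound gives
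\[
|f_0(x,v)-f_0(\bar x,v)|\le C|x-\bar x|^\gamma e^{-(1-\gamma)\beta_0|v|^2/2}=C|x-\bar x|^\gamma e^{-2b|v|^2}.
\]
Moving the $k$ positions one at a time, we find $e_k(0)\le Ck^2\delta^\gamma G_k$. Hence $I\le C\delta^\gamma$ by \eqref{weights}. Moreover $\eta=\delta^\gamma$, and $R\le C\delta^\gamma$ by Lemma~\ref{lem:R}. So the right-hand side of \eqref{final} is $O(\eps^\gamma)$, and Theorem~\ref{main} is proved. \qed

\section{Concluding remarks}

\subsection{On the direction of time}
The identity \eqref{BBGKY} is reversible. The direction of time enters through the sets $\cG_s(t)$, which constrain only the past, and the error is never estimated outside them. Lemma~\ref{lem:add} brings the configurations seen by the collision term back into these sets. This is what selects the incoming velocities in \eqref{C0shell}.

\subsection{On the time of validity}
With the smallest permitted $\lambda$, the time obtained is $T=c(d,\beta_0)\,e^{\mu_0}$, and we have not tried to optimize the constant. The estimates \eqref{super} and \eqref{step} ignore the cancellation between gain and loss terms. The argument therefore says nothing about the long times reached in \cite{DHM,DJW,OAI}.

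\begin{thebibliography}{99}

\bibitem{Al} R. K. Alexander, \emph{The infinite hard sphere system}, Ph.D. thesis, University of California, Berkeley, 1975.

\bibitem{BGSS18} T. Bodineau, I. Gallagher, L. Saint-Raymond, S. Simonella, One-sided convergence in the Boltzmann--Grad limit, \emph{Ann. Fac. Sci. Toulouse Math.} 27 (2018); arXiv:1612.03722.

\bibitem{BGSS22} T. Bodineau, I. Gallagher, L. Saint-Raymond, S. Simonella, Cluster expansion for a dilute hard sphere gas dynamics, \emph{J. Math. Phys.} 63 (2022); arXiv:2205.04110.

\bibitem{BGSS26} T. Bodineau, I. Gallagher, L. Saint-Raymond, S. Simonella, Derivation of the Boltzmann equation from hard-sphere dynamics (after Y. Deng, Z. Hani, and X. Ma), S\'eminaire Bourbaki, no.~1247 (2026); arXiv:2602.04407.

\bibitem{Bo} N. N. Bogoliubov, Problems of a dynamical theory in statistical physics, in \emph{Studies in Statistical Mechanics}, vol.~1, North-Holland, 1962.

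\bibitem{CIP} C. Cercignani, R. Illner, M. Pulvirenti, \emph{The Mathematical Theory of Dilute Gases}, Springer, 1994.

\bibitem{DHM} Y. Deng, Z. Hani, X. Ma, Long time derivation of the Boltzmann equation from hard sphere dynamics, arXiv:2408.07818.

\bibitem{DJW} Y. Deng, N. Jiang, Y. Wu, Long time derivation of the Boltzmann equation from dynamics of short-range potentials, arXiv:2611.20208.

\bibitem{De} R. Denlinger, The propagation of chaos for a rarefied gas of hard spheres in the whole space, \emph{Arch. Ration. Mech. Anal.} 229 (2018); arXiv:1605.00589.

\bibitem{GST} I. Gallagher, L. Saint-Raymond, B. Texier, \emph{From Newton to Boltzmann: hard spheres and short-range potentials}, Zurich Lectures in Advanced Mathematics, EMS; arXiv:1208.5753.

\bibitem{Gr} H. Grad, Principles of the kinetic theory of gases, in \emph{Handbuch der Physik}, vol.~12, Springer, 1958.

\bibitem{Ki} F. King, \emph{BBGKY hierarchy for positive potentials}, Ph.D. thesis, University of California, Berkeley, 1975.

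\bibitem{Kr} S. N. Kruzhkov, First order quasilinear equations in several independent variables, \emph{Math. USSR Sbornik} 10 (1970).

\bibitem{La} O. E. Lanford, Time evolution of large classical systems, in \emph{Lecture Notes in Physics} 38, Springer, 1975, 1--111.

\bibitem{OAI} OpenAI, The Boltzmann--Grad limit for stable radial potentials on regular kinetic intervals, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{PSS} M. Pulvirenti, C. Saffirio, S. Simonella, On the validity of the Boltzmann equation for short range potentials, \emph{Rev. Math. Phys.} 26 (2014); arXiv:1301.2514.

\bibitem{Ru} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results}, Benjamin, 1969.

\bibitem{Si} S. Simonella, Evolution of correlation functions in the hard sphere dynamics, \emph{J. Stat. Phys.} 155 (2014); arXiv:1205.2789.

\bibitem{Sp91} H. Spohn, \emph{Large Scale Dynamics of Interacting Particles}, Springer, 1991.

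\bibitem{Sp06} H. Spohn, On the integrated form of the BBGKY hierarchy for hard spheres, arXiv:math-ph/0605068.

\bibitem{Uk} S. Ukai, The Boltzmann--Grad limit and Cauchy--Kovalevskaya theorem, \emph{Japan J. Indust. Appl. Math.} 18 (2001).

\end{thebibliography}

\end{document}
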